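\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}

\numberwithin{equation}{section}

{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\EE}{{\mathcal{E}}}
\newcommand{\FF}{{\mathcal{F}}}
\newcommand{\GG}{{\mathcal{G}}}
\newcommand{\II}{{\mathcal{I}}}
\newcommand{\PP}{{\mathcal{P}}}
\newcommand{\QQ}{{\mathcal{Q}}}
\newcommand{\Nn}{{\mathbb{N}}}
\newcommand{\Rr}{{\mathbb{R}}}
\newcommand{\Zz}{{\mathbb{Z}}}
\newcommand{\la}{{\lambda}}

\begin{document}

\title[Outer billiards with contraction]
{The exceptional set of outer billiards with contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the outer billiard with contraction $\la$ about any convex polygon is asymptotically periodic for all $\la\in(0,1)$ outside a closed set of Hausdorff and packing dimension zero. The result is sharp: for each $d\geq4$ there is an open set of $d$-gons that have Cantor limit sets for uncountably many $\la$. For these $d$, the exceptional pairs $(P,\la)$ form a set of Hausdorff codimension exactly one.
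\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An outer billiard moves a point outside a convex body by reflecting it in the point where a supporting line touches the body. This paper is about the dissipative version of the polygonal case, studied in \cite{DGG,J1,J2,G20}. Let $\PP_d\subset\Rr^{2d}$, $d\geq3$, be the open set of convex $d$-gons $P=(v_1,\ldots,v_d)$, with no three vertices collinear. Vertices are listed counterclockwise and indexed modulo $d$. The affine function
$$
\ell_j(z):=\det(z-v_j,\,v_{j+1}-v_j)
$$
vanishes on the line $L_j$ through $v_j$ and $v_{j+1}$, and is negative inside $P$. The open cones
$$
A_k:=\{z\in\Rr^2\colon \ell_{k-1}(z)>0>\ell_k(z)\},\qquad k=1,\ldots,d,
$$
are disjoint and fill the exterior of $P$, apart from $d$ \emph{singular} half-lines that extend the sides. For $\la\in(0,1)$, the \emph{outer billiard map of $P$ with contraction $\la$} is the map $T=T_{P,\la}$ that agrees on $A_k$ with
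$$
T_k(z):=-\la z+(1+\la)v_k .
$$
A point outside $P$ is \emph{non-singular} if all its forward iterates are defined.

\begin{definition}
The map $T_{P,\la}$ is \emph{asymptotically periodic} if it has finitely many periodic orbits and every non-singular point has one of them as its $\omega$-limit set. The \emph{exceptional set} $\EE$ is the closure in $\PP_d\times(0,1)$ of the set of pairs for which this fails. We write $\EE_P:=\{\la\colon (P,\la)\in\EE\}$.
\end{definition}

Thus, outside $\EE$, asymptotic periodicity holds and survives small changes of both $P$ and $\la$.

The dynamics is understood for triangles, parallelograms and the regular hexagon, and for any polygon when $\la$ is small \cite{DGG,J2}. Jeong \cite{J1} found attracting Cantor sets for certain quadrilaterals whose shape is tied to $\la$ by an algebraic equation. The main general result is due to Gaiv\~ao \cite{G20}: $T_{P,\la}$ is asymptotically periodic for Lebesgue almost every pair $(P,\la)$. It gives no information about a prescribed polygon. In particular it does not cover regular polygons, for which generic asymptotic periodicity was suggested by the experiments in \cite{DGG}.

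For other piecewise contractions in dimension two or more, almost sure asymptotic periodicity was proved in \cite{BD,GP}. Exceptional sets of Hausdorff dimension zero are known for families of interval maps \cite{LN,JO,G22}.

Denote by $N(Y,r)$ the least number of closed balls of radius $r$ that cover a set $Y$. Our main result applies to every polygon.

\begin{theorem}\label{th:main}
For every convex polygon $P$, the set $\EE_P$ has Hausdorff and packing dimension zero. More precisely, for every compact set $\CC\subset\PP_d\times(0,1)$ there is $C>0$ such that, for all sufficiently small $r>0$ and all $P\in\PP_d$,
\begin{align}
N\big(\{\la\colon (P,\la)\in\EE\cap\CC\},r\big)&\leq \exp\big(C(\log\log\tfrac1r)^6\big),\label{eq:slice}\\
N(\EE\cap\CC,r)&\leq r^{-2d}\exp\big(C(\log\log\tfrac1r)^6\big).\label{eq:total}
\end{align}
\end{theorem}

Since $\PP_d\times(0,1)$ has dimension $2d+1$, this contains the theorem of \cite{G20}. The next result shows that ``dimension zero'' cannot be replaced by ``countable'', and that the exponent $2d$ is optimal.

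\begin{theorem}\label{th:sharp}
For every $d\geq4$ there are a non-empty open set $U\subset\PP_d$, a compact interval $J\subset(0,1)$ and $c>0$ with the following property. For each $P\in U$, the set $E$ of $\la\in J$ for which some non-singular point of $T_{P,\la}$ has a Cantor set as its $\omega$-limit set is uncountable, and
$$
N(E,r)\geq c\,(\log\tfrac1r)^2
$$
for all small $r$. Consequently, $\EE$ has Hausdorff dimension exactly $2d$.
\end{theorem}

We do not know whether the right-hand side of \eqref{eq:slice} can be replaced by a power of $\log\frac1r$. Nor do we decide whether a regular polygon has finitely many periodic orbits for \emph{every} $\la$, as expected in \cite{J2}.

The outline of the proof of Theorem~\ref{th:main} is that of \cite{G20}: one counts the itineraries that occur in a region of parameters, and shows that each of them comes close to a singular line for only a small set of $\la$. The count in \cite{G20} is subexponential and requires the absence of singular connections, which is obtained there by moving the polygon. The main new ingredient here is a count that needs no hypothesis. Over any compact set of parameters, at most $\exp(C(\log n)^6)$ itineraries of length $n$ occur (Theorem~\ref{th:count}).

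Section~\ref{sec:itineraries} collects basic facts on itineraries, and Section~\ref{sec:poly} contains two estimates for polynomials. Itineraries are counted in Section~\ref{sec:count}. Theorems~\ref{th:main} and~\ref{th:sharp} are proved in Sections~\ref{sec:mainproof} and~\ref{sec:sharpproof}.

\section{Itineraries}\label{sec:itineraries}

Until the end of Section~\ref{sec:mainproof} we fix a compact set $\QQ\subset\PP_d$ and numbers $0<a<b<1$, and put $\Delta:=\QQ\times[a,b]$. The letters $c,C$ denote positive constants that may change from line to line. They, and the constants implied by $O(\cdot)$, depend only on $d$ and $\Delta$. By compactness,
\begin{equation}\label{eq:heights}
c\leq-\ell_j(v_i)\leq C\qquad\text{for } P\in\QQ,\ i\notin\{j,j+1\}.
\end{equation}

Let $M$ bound the sup-norm of the vertices of all polygons in $\QQ$. Choose $R>M(1+b)/(1-b)$ and let $K:=(-R,R)^2$. For $(P,\la)\in\Delta$, every $T_k$ maps $\overline K$ into $K$, and every non-singular orbit eventually enters $K$.

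For a word $w=w_0\cdots w_{n-1}$ in the letters $1,\ldots,d$, let $T_w:=T_{w_{n-1}}\circ\cdots\circ T_{w_0}$. Since $\ell_j$ is affine,
\begin{equation}\label{eq:onestep}
\ell_j(T_kz)=-\la\,\ell_j(z)+(1+\la)\,\ell_j(v_k).
\end{equation}
Iterating, we get
\begin{equation}\label{eq:G}
\ell_j(T_wz)=(-\la)^n\ell_j(z)+(1+\la)\,G_{w,j}(P,\la),
\end{equation}
where
$$
G_{w,j}(P,\la):=\sum_{k=0}^{n-1}(-\la)^k\,\ell_j(v_{w_{n-1-k}}).
$$
By \eqref{eq:onestep}, $\ell_k>0$ on $T_k(A_k)$. So this set is disjoint from $P$ and from $A_k$.

\begin{definition}
A point $z$ \emph{follows} $w$ if $T_{w_0\cdots w_{t-1}}(z)\in A_{w_t}$ for $0\leq t<n$. The word $w$ is an \emph{admissible itinerary} of $T_{P,\la}$ if some $z\in K$ follows it. We denote by $\II_n(P,\la)$ the set of admissible itineraries of length $n$, and by $\II_n(\Delta)$ the union of these sets over $(P,\la)\in\Delta$.
\end{definition}

Subwords of admissible itineraries are admissible. The points of $K$ that follow $w$ form an open set. Removing countably many lines from it, we see that each admissible itinerary is followed by a point of $K$ whose whole forward orbit avoids $L_1,\ldots,L_d$. In particular, admissible itineraries can be prolonged, and $\#\II_n(\Delta)$ is non-decreasing in $n$.

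The next two lemmas are versions of lemmas in \cite[Section 2]{G20}. Let $C_0$ be the maximum of $|\ell_j(z)|$ over all $j$, $z\in\overline K$ and $P\in\QQ$.

\begin{lemma}\label{lem:criterion}
Let $(P,\la)\in\Delta$ and $n\geq1$. If $|G_{w,j}(P,\la)|>C_0b^n$ for all $w\in\II_n(P,\la)$ and all $j$, then $T_{P,\la}$ is asymptotically periodic.
\end{lemma}

\begin{proof}
Let $w\in\II_n(P,\la)$. By \eqref{eq:G}, the compact convex set $T_w(\overline K)$ meets none of the lines $L_j$. It contains a point outside $P$, so it lies in a single cone. Hence, along a non-singular orbit $(z_t)$ in $K$, any $n$ consecutive letters determine the next one. The itinerary is therefore eventually periodic, with a period $m\leq d^n$.

Since the branches are contractions, the limits $y_s:=\lim_i z_{s+im}$ exist and are determined by the repeated block. Each $y_s$ lies in one of the closed sets $T_w(\overline K)$, hence in an open cone. So $T$ is continuous at $y_s$ and $Ty_s=y_{s+1}$. Thus every $\omega$-limit set is a periodic orbit taken from a finite list. Every periodic orbit is its own $\omega$-limit set, so it is on that list.
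\end{proof}

\begin{lemma}\label{lem:three}
There is $n_0$ such that, for every $j$, every word in $\II_{n_0}(\Delta)$ has a letter other than $j$ and $j+1$.
\end{lemma}

\begin{proof}
Consecutive letters are distinct, so an admissible itinerary in the letters $j,j+1$ alternates. If its length is at least $2k+2$, there is $z\in K$ with $z':=(T_{j+1}\circ T_j)^k(z)\in A_j$, and so $\ell_{j-1}(z')>0$. The fixed point of $T_{j+1}\circ T_j$ is $y=(v_{j+1}-\la v_j)/(1-\la)$. By \eqref{eq:heights}, $\ell_{j-1}(y)=\ell_{j-1}(v_{j+1})/(1-\la)\leq-c$. Therefore
$$
0<\ell_{j-1}(z')=\la^{2k}\ell_{j-1}(z)+(1-\la^{2k})\ell_{j-1}(y)\leq C_0b^{2k}-c(1-b^{2k}),
$$
which bounds $k$.
\end{proof}

\section{Small values of polynomials}\label{sec:poly}

The first lemma is classical. It takes the place of the \L{}ojasiewicz-type inequality of \cite{G20}.

\begin{lemma}\label{lem:jensen}
Let $H\geq2$, and let $f$ be a real polynomial with $|f(0)|\geq1$ and all coefficients in $[-H,H]$. There are zeros $\zeta_1,\ldots,\zeta_k$ of $f$ in the unit disc, possibly repeated, with $0\leq k\leq C\log H$, such that
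$$
H^{-C}\prod_{i=1}^k|x-\zeta_i|\leq|f(x)|\leq H^{C}\prod_{i=1}^k|x-\zeta_i|\qquad\text{for } x\in[0,b].
$$
\end{lemma}

\begin{proof}
Fix $b<R_1<R_2<1$, and let $\zeta_1,\ldots,\zeta_k$ be the zeros of $f$ in $|z|\leq R_1$, with multiplicity. On $|z|\leq R_2$ we have $|f|\leq B:=H/(1-R_2)$. Jensen's formula gives $k\log(R_2/R_1)\leq\log B$.

Put $g(z):=f(z)/\prod_i(z-\zeta_i)$. Then $|g(0)|\geq1$, and by the maximum principle $|g|\leq B':=B(R_2-R_1)^{-k}\leq H^C$ on $|z|\leq R_2$. The function $\log B'-\log|g|$ is harmonic and non-negative on $|z|<R_1$, and is at most $\log B'$ at the origin. By Harnack's inequality it is at most $\frac{R_1+b}{R_1-b}\log B'$ on $[0,b]$. Hence $\log|g|=O(\log H)$ there.
\end{proof}

We also use Mahler's separation bound \cite{Ma}. If $h\in\Zz[x]$ has degree $n\geq2$ and simple zeros, then any two of its zeros are at distance at least $n^{-(n+2)/2}M(h)^{1-n}$, where $M(h)$ is the Mahler measure. Recall that $M$ is multiplicative, is at least $1$ on non-zero integer polynomials, and is at most the sum $\|h\|_1$ of the moduli of the coefficients. Let $g_1,g_2\in\Zz[x]$ be non-zero, with degree at most $D$ and $\|g_i\|_1\leq H$. Applying the bound to the square-free part of $g_1g_2$, we find that
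\begin{equation}\label{eq:mahler}
|\zeta-\zeta'|\geq(2D)^{-D-1}H^{-4D}\quad\text{for distinct zeros $\zeta,\zeta'$ of $g_1g_2$.}
\end{equation}

Let $\FF_m$ be the set of polynomials of degree less than $m$ with coefficients in $\{-1,0,1\}$. For $\alpha\in\Rr^d$, let $V_m(\alpha,\la)$ be the set of numbers
$$
\log|\alpha_1f_1(\la)+\cdots+\alpha_df_d(\la)|,\qquad f_1,\ldots,f_d\in\FF_m,
$$
for which the sum is not zero. These sums can be arbitrarily small, since we assume nothing about $\alpha$ and $\la$. The next proposition says that they nevertheless occupy few scales. The combination of Jensen's formula with root separation in its first step is familiar from the study of Bernoulli convolutions; see \cite{BV}.

\begin{proposition}\label{prop:scales}
For all $m\geq2$, $\alpha\in\Rr^d$ and $\la\in[a,b]$, the set $V_m(\alpha,\la)$ can be covered by $C(\log m)^3$ intervals of length $m$. The constant does not depend on $\alpha$.
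\end{proposition}

\begin{proof}
Let $\GG$ be the set of non-zero $g\in\Zz[x]$ with $\deg g\leq dm$ and $\|g\|_1\leq H:=d!\,m^d$. It contains every non-zero determinant of order at most $d$ with entries in $\FF_m$.

We first claim that there is $\sigma\in\Rr$ such that every $g\in\GG$ with $g(\la)\neq0$ satisfies
\begin{equation}\label{eq:windows}
\log|g(\la)|=\kappa\sigma+O\big(m(\log m)^2\big)\quad\text{for some integer } 0\leq\kappa\leq C\log m.
\end{equation}
By \eqref{eq:mahler}, with $\eta:=\exp(-Cm\log m)$, at most one point $\zeta$ of the disc $|z-\la|<\eta$ is a zero of a member of $\GG$. Put $\sigma:=\log|\la-\zeta|$ if there is such a point and $\zeta\neq\la$. Otherwise put $\sigma:=0$. Write $g=x^ef$ with $f(0)\neq0$, so that $|f(0)|\geq1$ and $e\log\la=O(m)$. Lemma~\ref{lem:jensen} gives
$$
\log|g(\la)|=\sum_{i=1}^k\log|\la-\zeta_i|+O(m),\qquad k\leq C\log m .
$$
Each term of the sum either equals $\sigma$ or lies in $[\log\eta,\log2]$. This proves \eqref{eq:windows}.

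Now take $F^0,\ldots,F^d\in(\FF_m)^d$ such that all $\delta_i:=\alpha\cdot F^i(\la)$ are non-zero. The vectors $F^i(\la)\in\Rr^d$ are non-zero and linearly dependent. Relabel them so that $F^0(\la),\ldots,F^s(\la)$ is a minimal dependent family; then $1\leq s\leq d$. By Cramer's rule, $\sum_{i=0}^s g_i(\la)F^i(\la)=0$, where each $g_i$ is, up to sign, an $s\times s$ minor of the matrix $(F^0,\ldots,F^s)$ and $g_i(\la)\neq0$. Hence
$$
\sum_{i=0}^s g_i(\la)\,\delta_i=0 .
$$
The two largest terms of this sum have moduli within a factor $d$ of each other. By \eqref{eq:windows}, there are therefore $i\neq i'$ such that $\log|\delta_i|-\log|\delta_{i'}|$ belongs to
$$
\Sigma:=\big\{\kappa\sigma+y\colon \kappa\in\Zz,\ |\kappa|\leq C\log m,\ |y|\leq Cm(\log m)^2\big\}.
$$

Choose a maximal subset $S\subset V_m(\alpha,\la)$ in which no two distinct points differ by an element of $\Sigma$. We have just shown that $\#S\leq d$. By maximality, $V_m(\alpha,\la)\subset S+\Sigma$. Finally, $\Sigma$ is covered by $C(\log m)^3$ intervals of length $m$.
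\end{proof}

\section{Growth of the number of itineraries}\label{sec:count}

We begin with a single map. We give a rule that guesses on which side of $L_j$ the next point of an orbit lies, and we show that the rule is seldom wrong. An itinerary is then determined by the times of the wrong guesses. The device is borrowed from the halving algorithm of learning theory \cite{Li}.

\begin{proposition}\label{prop:single}
For all $(P,\la)\in\Delta$ and $n\geq2$,
$$
\#\II_n(P,\la)\leq\exp\big(C(\log n)^5\big).
$$
\end{proposition}

\begin{proof}
For each $w\in\II_n(P,\la)$ choose an orbit $z_0,z_1,\ldots$ in $K$ that follows $w$ and avoids the lines $L_1,\ldots,L_d$. Fix $j$, and put $\xi_t:=\ell_j(z_t)\neq0$. By \eqref{eq:onestep}, $\xi_{t+1}=\phi_{w_t}(\xi_t)$, where $\phi_k(\xi):=-\la\xi+(1+\la)\ell_j(v_k)$. For a word $u$, define the composition $\phi_u$ in the same way as $T_u$.

We define open intervals $I_t\ni\xi_t$ as follows. Let $I_0:=\ell_j(K)$. Given $I_t$, let $I_t'$ be the component of $I_t\setminus\{0\}$ that contains $\xi_t$, and let $I_{t+1}:=\phi_{w_t}(I_t')$. If $0\in I_t$, our guess is that $\xi_t$ lies in the longer of the two components, or in the positive one if their lengths are equal. Call $t<n$ a \emph{$j$-error} if $0\in I_t$ and this guess is wrong.

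The sets of $j$-errors, for $j=1,\ldots,d$, determine $w$. Indeed, suppose that the intervals $I_t$ are known for all $j$. Then the sets of errors give the sign of every $\ell_j(z_t)$. These signs give $w_t$ and the intervals $I_{t+1}$. It therefore suffices to prove that
\begin{equation}\label{eq:errors}
\text{for each $j$, there are at most $B:=C(\log n)^4$ $j$-errors,}
\end{equation}
because then $\#\II_n(P,\la)\leq(n+1)^{dB}$.

Let $t_0<t_1<\cdots$ be the $j$-errors, and let $i\geq1$. Let $s$ be the last time before $t_i$ with $0\in I_s$, so that $s\geq t_{i-1}$. Put $u_i:=w_s\cdots w_{t_i-1}$. Then $0$ is an endpoint of $I'_s$, and $I_{t_i}=\phi_{u_i}(I_s')$. So $\phi_{u_i}(0)$ is an endpoint of $I_{t_i}$, and
$$
\delta_i:=|\phi_{u_i}(0)|
$$
is the length of one of the two components of $I_{t_i}\setminus\{0\}$. Since $t_i$ is an error, $I'_{t_i}$ is not longer than the other component. Hence
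$$
0<|I'_{t_i}|\leq\delta_i\leq|I_{t_i}|.
$$
As $|I_{t+1}|=\la|I_t'|\leq\la|I_t|$ for all $t$, we obtain
\begin{equation}\label{eq:decay}
\delta_{i}\leq b^{\,t_i-t_{i-1}}\,\delta_{i-1}\qquad\text{for } i\geq2.
\end{equation}

Let $m\geq2$ be a power of two, and consider the indices $i\geq1$ with $m/2\leq t_i-t_{i-1}<m$. For these, $u_i$ has fewer than $m$ letters. Grouping the terms of $\phi_{u_i}(0)=(1+\la)G_{u_i,j}(P,\la)$ by vertex, we see that
$$
\log\delta_i\in V_m(\alpha,\la),\qquad \alpha:=(1+\la)\big(\ell_j(v_1),\ldots,\ell_j(v_d)\big).
$$
By \eqref{eq:decay}, these numbers are at mutual distance at least $\frac m2\log\frac1b$. By Proposition~\ref{prop:scales}, there are at most $C(\log m)^3$ of them. Summing over the powers of two $m\leq2n$ gives \eqref{eq:errors}.
\end{proof}

To let the parameters vary, we use the bound on sign patterns due to Warren and to Pollack and Roy \cite[Theorem 6.2.1]{Mat}. It says that $s$ real polynomials of degree at most $\delta$ in $D$ variables take at most $(C_D\,\delta s)^D$ sign vectors in $\{-,0,+\}^s$, where $C_D$ depends only on $D$.

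\begin{theorem}\label{th:count}
For all $n\geq2$,
$$
\#\II_n(\Delta)\leq\exp\big(C(\log n)^6\big).
$$
\end{theorem}

\begin{proof}
Let $p_n$ be the largest value of $\#\II_n(P,\la)$ on $\Delta$. Let $q_n$ be the number of different sets $\II_n(P,\la)$ as $(P,\la)$ ranges over $\Delta$. Then $\#\II_n(\Delta)\leq p_nq_n$ and $q_1\leq2^d$.

Let $w$ be a word of length $2n$. It is admissible if and only if a system of $4n+4$ strict affine inequalities in $z\in\Rr^2$ has a solution. By \eqref{eq:G}, the coefficients of this system are polynomials of degree $O(n)$ in $(P,\la)\in\Rr^{2d+1}$. Write the coefficients of each inequality as a row in $\Rr^3$, and add the row $(0,0,1)$. The system is solvable if and only if some vector of $\Rr^3$ has positive scalar product with every row. This fails exactly when $0$ is in the convex hull of the rows. By Carath\'eodory's theorem, that happens exactly when some minimal dependent set of rows satisfies a linear relation with positive coefficients. By Cramer's rule, the last condition depends only on the signs of the minors of order at most $3$. So the admissibility of $w$ is decided by the signs of $O(n^3)$ polynomials of degree $O(n)$ in $(P,\la)$.

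Now consider the parameters for which $\II_n(P,\la)$ equals a given set $\II$. For them, every word in $\II_{2n}(P,\la)$ is a concatenation of two words of $\II$. There are at most $p_n^2$ such concatenations. Hence $\II_{2n}(P,\la)$ is determined by the signs of $O(n^3p_n^2)$ polynomials of degree $O(n)$, which depend only on $\II$. The bound on sign patterns gives
$$
q_{2n}\leq q_n\,(Cn^4p_n^2)^{2d+1}.
$$
By Proposition~\ref{prop:single}, $\log q_{2^k}\leq C\sum_{i=1}^k i^5\leq Ck^6$ for $k\geq1$. This proves the theorem when $n$ is a power of two. The general case follows because $\#\II_n(\Delta)$ is non-decreasing.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:mainproof}

Choose $\Delta$ so that its interior contains $\CC$. For $n\geq n_0$ put $\epsilon_n:=C_0b^n$, and for $w\in\II_n(\Delta)$ let
$$
\Omega(w,j):=\{(P,\la)\in\Delta\colon|G_{w,j}(P,\la)|\leq\epsilon_n\}.
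$$
By Lemma~\ref{lem:criterion}, the union of these sets contains every pair in $\Delta$ that is not asymptotically periodic. The union is closed, so
\begin{equation}\label{eq:cover}
\EE\cap\CC\subset\bigcup_{w\in\II_n(\Delta)}\ \bigcup_{j=1}^d\ \Omega(w,j).
\end{equation}

\begin{lemma}\label{lem:slices}
There is a constant $k_0$ with the following property. For every small $r>0$ there is $n$, with $n_0\leq n\leq C\log\frac1r$, such that for all $w\in\II_n(\Delta)$, all $j$ and all $P\in\QQ$, the set $\{\la\colon(P,\la)\in\Omega(w,j)\}$ is covered by $k_0$ intervals of length $2r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:three}, one of the last $n_0$ letters of $w$ differs from $j$ and $j+1$. By \eqref{eq:heights}, we can therefore write $G_{w,j}(P,x)=\beta x^ef(x)$, where $e<n_0$, $|\beta|\geq c$, $f(0)=1$ and the coefficients of $f$ are bounded by a constant. Lemma~\ref{lem:jensen} gives a constant $k_0\geq1$ and points $\zeta_1,\ldots,\zeta_k$, with $k\leq k_0$, such that
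$$
(P,\la)\in\Omega(w,j)\quad\Longrightarrow\quad\prod_{i=1}^k|\la-\zeta_i|\leq C\epsilon_n .
$$
Let $n\geq n_0$ be the least integer with $C\epsilon_n\leq r^{k_0}$. As $r<1$, the inequality above forces $k\geq1$ and $|\la-\operatorname{Re}\zeta_i|\leq r$ for some $i$.
\end{proof}

Take $n$ as in the lemma. By \eqref{eq:cover}, the left-hand side of \eqref{eq:slice} is at most $dk_0\,\#\II_n(\Delta)$. So \eqref{eq:slice} follows from Theorem~\ref{th:count}. In particular, $\EE_P$ meets every compact subinterval of $(0,1)$ in a set of upper box dimension zero. Hence $\EE_P$ has packing and Hausdorff dimension zero.

For \eqref{eq:total} we use Wongkew's theorem \cite{W}. If $Z\subset\Rr^D$ is the zero set of a non-zero polynomial of degree at most $\delta$, and $B$ is a ball of radius $R'$, then the $\rho$-neighbourhood of $Z\cap B$ has volume at most $C_D\sum_{i=1}^D(\delta\rho)^i(R')^{D-i}$.

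Let $Z\subset\Rr^{2d+1}$ be the zero set of $G_{w,j}^2-\epsilon_n^2$. This polynomial has degree $O(n)$, and is non-zero because $G_{w,j}$ vanishes when all the $v_i$ are zero. Suppose that $2k_0r<b-a$. By Lemma~\ref{lem:slices}, each component of a slice $\{\la\colon(P,\la)\in\Omega(w,j)\}$ has length at most $2k_0r$. It is then a proper subinterval of $[a,b]$, so $|G_{w,j}|=\epsilon_n$ at one of its endpoints. Thus $\Omega(w,j)$ lies within distance $2k_0r$ of $Z\cap\Delta$.

Since $nr$ is bounded, Wongkew's theorem shows that the $r$-neighbourhood of $\Omega(w,j)$ has volume $O(nr)$. A maximal $r$-separated subset of $\Omega(w,j)$ therefore has $O(nr^{-2d})$ points, and so $N(\Omega(w,j),r)\leq Cnr^{-2d}$. Together with \eqref{eq:cover} and Theorem~\ref{th:count}, this gives \eqref{eq:total}.
\qed

\section{Proof of Theorem~\ref{th:sharp}}\label{sec:sharpproof}

As in \cite{J1}, we find a segment on which the dynamics reduces to an interval contraction with two increasing branches. The difference is that our segment crosses the relevant singular line transversally, and it persists when $P$ and $\la$ vary independently.

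Let $\la_0:=9/10$. Let $P_0$ be the trapezoid with vertices
$$
v_1=(0,0),\quad v_2=(1,0),\quad v_3=(\gamma,1),\quad v_4=(0,1),
$$
where
$$
\gamma:=\frac{1-\la_0^3}{\la_0-\la_0^6}=0.735296\ldots
$$
In coordinates $z=(x,y)$ we have $\ell_2=x+(1-\gamma)y-1$, and
\begin{align*}
A_1&=\{x<0,\ y>0\},& A_2&=\{y<0,\ \ell_2<0\},\\
A_3&=\{\ell_2>0,\ y<1\},& A_4&=\{y>1,\ x>0\}.
\end{align*}
Consider the words
$$
u:=34231241,\qquad u':=23412341231241 .
$$
The maps $T_u$ and $T_{u'}$ are homotheties with the positive ratios $\la^8$ and $\la^{14}$. Denote their fixed points by $p=p(P,\la)$ and $q=q(P,\la)$. By \eqref{eq:G},
\begin{equation}\label{eq:touch}
\ell_2\big(p(P_0,\la)\big)=\frac{1+\la}{1-\la^8}\,\big(-1+\gamma\la+\la^3-\gamma\la^6\big).
\end{equation}
The last factor vanishes at $\la_0$, and its derivative there is $0.56\ldots>0$.

Table~\ref{tab} lists the images of $p$ and $q$ along $u$, and of $p$ along $u'$, at $(P_0,\la_0)$. Each point is obtained from the one above it by $z\mapsto1.9\,v_k-0.9\,z$, where $k$ is the letter in the row above. Every point satisfies the two inequalities that define the cone of its own letter, with a margin of more than $0.05$, except in the three starred entries. At those entries $\ell_2=0$ exactly, by \eqref{eq:touch} and \eqref{eq:onestep}, and the other inequality holds with the same margin.

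\begin{table}[ht]
\centering
\small
\begin{tabular}{r|cll|cl}
$t$ & $u_t$ & from $p$ & from $q$ & $u'_t$ & from $p$\\ \hline
0 & 3 & $(1.168,\,-0.636)^*$ & $(1.440,\,-0.796)$ & 2 & $(1.168,\,-0.636)^*$\\
1 & 4 & $(0.345,\,2.473)$ & $(0.101,\,2.616)$ & 3 & $(0.848,\,0.573)^*$\\
2 & 2 & $(-0.311,\,-0.325)$ & $(-0.091,\,-0.455)$ & 4 & $(0.634,\,1.385)$\\
3 & 3 & $(2.180,\,0.293)$ & $(1.982,\,0.409)$ & 1 & $(-0.570,\,0.654)$\\
4 & 1 & $(-0.565,\,1.636)$ & $(-0.387,\,1.532)$ & 2 & $(0.513,\,-0.589)$\\
5 & 2 & $(0.508,\,-1.473)$ & $(0.348,\,-1.378)$ & 3 & $(1.438,\,0.530)$\\
6 & 4 & $(1.443,\,1.325)$ & $(1.587,\,1.241)$ & 4 & $(0.103,\,1.423)$\\
7 & 1 & $(-1.298,\,0.707)$ & $(-1.428,\,0.783)$ & 1 & $(-0.092,\,0.619)$\\
8 & & & & 2 & $(0.083,\,-0.557)$\\
9 & & & & 3 & $(1.825,\,0.501)$\\
10 & & & & 1 & $(-0.246,\,1.449)$\\
11 & & & & 2 & $(0.221,\,-1.304)$\\
12 & & & & 4 & $(1.701,\,1.173)$\\
13 & & & & 1 & $(-1.531,\,0.844)$
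\end{tabular}
\medskip
\caption{Images of $p$ and $q$ at $(P_0,\la_0)$. The exact coordinates are rational, and are rounded here to three decimals.}
\label{tab}
\end{table}

If $d>4$, we add vertices $v_5,\ldots,v_d$ on a convex arc from $v_4$ to $v_1$ that is $C^1$-close to the side $[v_4,v_1]$, and again call the polygon $P_0$. This does not change $p$, $q$, $A_2$ or $A_3$. In the definitions of $A_1$ and $A_4$ it replaces the line $x=0$ by nearby lines. So all the strict inequalities above remain true.

Put $z(s):=p+s(q-p)$. In the coordinate $s$, the maps $T_u$ and $T_{u'}$ become
$$
f_0(s):=\la^8s,\qquad f_1(s):=1-\la^{14}(1-s).
$$
Near $(P_0,\la_0)$ we have $\ell_2(q)>\ell_2(p)$. Hence $\ell_2(z(s))$ has the sign of $s-\theta$, where
$$
\theta=\theta(P,\la):=\frac{\ell_2(p)}{\ell_2(p)-\ell_2(q)}
$$
is a smooth function that vanishes at $(P_0,\la_0)$.

\begin{lemma}\label{lem:reduction}
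If $(P,\la)$ is close enough to $(P_0,\la_0)$ and $\theta>0$, then $z(s)$ follows $u$ for $\theta<s\leq1$, and follows $u'$ for $0\leq s<\theta$.
\end{lemma}

\begin{proof}
Apart from $\ell_2(z)>0$, the inequalities which say that $z$ follows $u$ hold at both $p$ and $q$, by the table and continuity. They are affine, so they hold on the segment $[p,q]$. This gives the first claim.

Apart from $\ell_2(z)<0$ and $\ell_2(T_2z)>0$, the inequalities which say that $z$ follows $u'$ hold on a fixed neighbourhood of $p(P_0,\la_0)$. This neighbourhood contains $z(s)$ for $0\leq s<\theta$, because $\theta$ is small. Since $\ell_2(T_2z)=-\la\ell_2(z)$, the two remaining inequalities both say that $s<\theta$.
\end{proof}

By \eqref{eq:touch}, we can choose an interval $J=[\la_-,\la_+]$ around $\la_0$, a neighbourhood $U$ of $P_0$ and $\eta>0$ with the following properties. Lemma~\ref{lem:reduction} applies on $U\times J$, the function $\theta$ is Lipschitz there, $\la^8+\la^{14}<3/4$ on $J$, and
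\begin{equation}\label{eq:signs}
\theta(P,\la_-)>\eta,\qquad\theta(P,\la_+)<0\qquad\text{for all } P\in U.
\end{equation}
From now on, constants depend only on $U$ and $J$.

The rest of the argument uses the classical Sturmian coding of contracted rotations; see \cite{Bu,LN}. For $e=(e_1,e_2,\ldots)\in\{0,1\}^{\Nn}$, let
$$
\pi_\la(e):=\lim_{n\to\infty}f_{e_1}\circ\cdots\circ f_{e_n}(0)\in[0,1].
$$
The interval $f_0([0,1])$ lies to the left of $f_1([0,1])$, at distance more than $1/4$. So $\pi_\la$ is strictly increasing for the lexicographic order, its image is a Cantor set, and
\begin{equation}\label{eq:gap}
|\pi_\la(e)-\pi_\la(e')|\geq\tfrac14\la^{14n}\quad\text{if $e_k\neq e'_k$ for some $k\leq n$.}
\end{equation}
Moreover, $\pi_\la(e)/(1-\la^{14})$ is a power series in $\la$ with coefficients $0$ and $1$. Hence $\la\mapsto\pi_\la(e)$ is Lipschitz on $J$, uniformly in $e$.

For irrational $\rho\in(0,1)$ and $x\in[0,1)$, define $e^\rho(x)\in\{0,1\}^\Nn$ by
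$$
e_k^\rho(x):=\lfloor x+k\rho\rfloor-\lfloor x+(k-1)\rho\rfloor ,
$$
and put $\Theta_\rho(\la):=\pi_\la(e^\rho(\rho))$.

\begin{lemma}\label{lem:cantor}
If $(P,\la)\in U\times J$ and $\theta(P,\la)=\Theta_\rho(\la)$, then some non-singular point of $T_{P,\la}$ has a Cantor set as its $\omega$-limit set.
\end{lemma}

\begin{proof}
The partial sums of $e^\rho(x)$ are $\lfloor x+k\rho\rfloor$. They are non-decreasing in $x$, and they separate points because $\rho$ is irrational. So $h(x):=\pi_\la(e^\rho(x))$ is strictly increasing, and $h(\rho)=\theta>0$.

Let $\tau(x):=x-\rho \bmod 1$. The sequence $e^\rho(\tau x)$ is $e^\rho(x)$ preceded by $1$ if $x<\rho$, and by $0$ if $x>\rho$. Therefore
$$
h(\tau x)=\begin{cases}f_1(h(x))&\text{if } h(x)<\theta,\\ f_0(h(x))&\text{if } h(x)>\theta.\end{cases}
$$
Take $x$ whose forward $\tau$-orbit avoids $\rho$. By Lemma~\ref{lem:reduction}, the point $z(h(x))$ is non-singular, and its orbit visits the points $z(h(\tau^kx))$, $k\geq0$, at intervals of $8$ or $14$ steps.

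Consider the accumulation points of $h(\tau^kx)$ along the $k$ with $\tau^kx<\rho$, and along those with $\tau^kx>\rho$. These two sets are compact, non-empty and contained in the image of $\pi_\la$. They have no isolated points, since the $\tau$-orbit is dense and $h$ is strictly increasing. So they are Cantor sets. The $\omega$-limit set of $z(h(x))$ is a finite union of affine copies of them, and hence is a Cantor set.
\end{proof}

Fix $P\in U$. The sequence $e^\rho(\rho)$ is not identically zero, and it begins with at least $1/\rho-2$ zeros. So there is $\rho_0\in(0,1)$ such that $0<\Theta_\rho<\eta$ on $J$ for all irrational $\rho<\rho_0$. By \eqref{eq:signs} and the intermediate value theorem, for each such $\rho$ there is $\la_\rho\in J$ with $\theta(P,\la_\rho)=\Theta_\rho(\la_\rho)$. By Lemma~\ref{lem:cantor}, $\la_\rho\in E$.

Suppose that a fraction with denominator $k\leq n$ lies between two such irrationals $\rho$ and $\rho'$. Then $\lfloor k\rho\rfloor\neq\lfloor k\rho'\rfloor$, so $e^\rho(\rho)$ and $e^{\rho'}(\rho')$ differ among their first $n$ terms. The function $\theta(P,\cdot)-\Theta_{\rho'}$ is uniformly Lipschitz and vanishes at $\la_{\rho'}$. With \eqref{eq:gap}, this gives
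$$
\tfrac14\la_-^{14n}\leq|\Theta_\rho(\la_\rho)-\Theta_{\rho'}(\la_\rho)|=|\theta(P,\la_\rho)-\Theta_{\rho'}(\la_\rho)|\leq C|\la_\rho-\la_{\rho'}| .
$$
In particular, $\rho\mapsto\la_\rho$ is injective, and $E$ is uncountable.

For large $n$, the interval $(0,\rho_0)$ contains at least $cn^2$ reduced fractions with denominator at most $n$. Choose an irrational between each consecutive pair. We obtain at least $cn^2-1$ points of $E$ at mutual distance at least $c\la_-^{14n}$. Taking $n$ to be the integer part of a small multiple of $\log\frac1r$ gives $N(E,r)\geq c(\log\frac1r)^2$.

Finally, the projection of $\EE$ to $\PP_d$ contains the open set $U$, so $\EE$ has Hausdorff dimension at least $2d$. The reverse inequality follows from \eqref{eq:total}.
\qed

\end{document}
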